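\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=2cm]{geometry}
\def\Prob{{\sf P}}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[An elementary proof of the comparison theorem]{AN ELEMENTARY PROOF OF THE COMPARISON THEOREM \\ FOR GREEN GAUSSIAN PROCESSES \\ IN WEIGHTED $L_2$-NORMS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60G15, 34L15}

\keywords{Small ball probabilities, Green Gaussian processes, characteristic determinant, compound matrices, root squaring}

\begin{abstract}
We give a short proof of the Nazarov--Pusev comparison theorem for small ball probabilities in weighted $L_2$-norms. The proof needs neither
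WKB solutions nor estimates near the spectrum, and it covers all positive absolutely continuous weights.
\end{abstract}


\maketitle

\section{Introduction}

Small ball theory studies how fast the probability $\Prob\{\|X\|\leq\varepsilon\}$ decays as $\varepsilon\to0$, where $X$ is a random process
and $\|\cdot\|$ is a norm. For Gaussian processes we refer to the survey \cite{LS}, and for Hilbert norms in particular to \cite{NPe}.

Let $X(t)$, $0\leq t\leq1$, be a centered Gaussian process. For a positive weight $\psi$ we write
$$
\|X\|_\psi^2=\int_0^1X^2(t)\psi(t)\,dt.
$$
Following Nazarov and Nikitin \cite{NN,N09}, we call $X$ a {\it Green} process if its covariance is the Green function of a self-adjoint
differential operator $L$ of order $2n$. In this case the Karhunen--Lo\`eve expansion reads
\begin{equation}
\label{KL}
\|X\|_\psi^2\stackrel{law}{=}\sum_{k=1}^\infty\frac{\xi_k^2}{\mu_k},
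\end{equation}
where $\xi_k$ are independent standard normal variables and $\mu_k$ are the eigenvalues of the problem $Ly=\mu\psi y$.

Nazarov and Pusev \cite[Theorem 1]{NP} evaluated the product $\prod_k\mu_k^{(1)}/\mu_k^{(2)}$ for two weights of class $W_\infty^n$, and hence
the limiting ratio of the two small ball probabilities. Several particular processes had been treated before by Nikitin and Pusev \cite{NiP}.
The proof in \cite{NP} is the only proof of the general statement known to us. It starts from the existence theorem for a fundamental system with
Birkhoff (WKB) asymptotics in a closed sector. Then it uses the three-term expansion of the characteristic determinant from \cite[\S4]{Nai},
a relation between the coefficients of this expansion from \cite{N09}, estimates on circles passing between the eigenvalues, and Jensen's formula.

In this paper all these tools are replaced by two elementary observations.
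\begin{itemize}
\item The characteristic determinant is a linear combination of minors of the fundamental matrix of the Cauchy problem. Away from the real axis
one minor dominates all the others, and Gronwall's inequality suffices to find its asymptotics.
\item Since the eigenvalues are real, their partial products can be bounded from both sides by finitely many values of the determinant,
all of them taken far from the real axis.
\end{itemize}
No asymptotic formula for an individual solution or eigenvalue is needed. The smoothness required of the weights drops from $W_\infty^n$ to $W_1^1$.
We also check that the denominator in the final formula is not zero.

The individual devices are classical. The representation $\det(A+B\Phi(1))$ is standard in the theory of regularized determinants, see \cite{LT},
and Hadamard's factorization was applied to small ball problems in \cite{GHLT}. Our change of variables is the usual first step of asymptotic
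integration; see \cite{SS}, where Birkhoff solutions are constructed under very weak smoothness assumptions. The differential system for minors
is the compound system \cite{Mul}, which has long been used to isolate a dominant mode in eigenvalue computations \cite{NR}. Multiplying the values of a
function at rotated arguments is the Dandelin--Lobachevsky--Graeffe method, see \cite{Ost}. Finally, for $\psi\equiv1$ the non-vanishing of the denominator
is Salaff's theorem \cite{Sal}. We verify it by passing to the leading parts of the boundary conditions, an idea also used by Shiryaev (see the account in \cite{Min}),
and then applying the familiar energy argument on a half-line.

As usual, $W_p^m(0,1)$ is the Sobolev space, so that $W_1^1(0,1)$ consists of the absolutely continuous functions. We denote by $E$ the identity matrix,
by $|\cdot|$ the Euclidean norm, and by $\mathcal V(\dots)$ the Vandermonde determinant. Constants $C$ and those implied by $O(\cdot)$ depend neither on $t$ nor on the spectral parameter.

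\section{The calculation of the eigenvalue product}

Consider the self-adjoint operator $L$ in $L_2(0,1)$ given by the expression
\begin{equation}
\label{L}
Lv=(-1)^nv^{(2n)}+\sum_{m=0}^{n-1}\big(p_mv^{(m)}\big)^{(m)},\qquad p_m\in W_\infty^m(0,1),
\end{equation}
and by $2n$ linearly independent boundary conditions of orders $k_\nu\leq2n-1$,
\begin{equation}
\label{BC}
U_\nu(v)\equiv\alpha_\nu v^{(k_\nu)}(0)+\gamma_\nu v^{(k_\nu)}(1)+\sum_{j<k_\nu}\big(\alpha_{\nu j}v^{(j)}(0)+\gamma_{\nu j}v^{(j)}(1)\big)=0,
\quad\nu=1,\ldots,2n.
\end{equation}
The conditions are supposed to be normalized: no equivalent system has a smaller total order $\varkappa=\sum_\nu k_\nu$. Then the {\it leading parts}
$\alpha_\nu v^{(k_\nu)}(0)+\gamma_\nu v^{(k_\nu)}(1)$ are linearly independent. Indeed, otherwise some leading parts of the same order would be dependent,
and one condition could be replaced by a combination of lower order.

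Recall that $L$ is bounded below and has discrete spectrum \cite[\S19]{Nai}. We assume that $\ker L=\{0\}$. This is implicit in \cite{NP},
since otherwise the product (\ref{product}) below contains the factor $0/0$.

As in \cite{NP}, put
$$
\widetilde\alpha_\nu=\alpha_\nu(\psi(0))^{\frac{k_\nu}{2n}-\frac{2n-1}{4n}},\qquad
\widetilde\gamma_\nu=\gamma_\nu(\psi(1))^{\frac{k_\nu}{2n}-\frac{2n-1}{4n}},\qquad
\omega_j=\exp(ij\pi/n),
$$
$$
\theta_{-1}(\psi)=\det\Big(\widetilde\alpha_\nu\omega_0^{k_\nu},\ \ldots,\ \widetilde\alpha_\nu\omega_{n-1}^{k_\nu},\
\widetilde\gamma_\nu\omega_n^{k_\nu},\ \ldots,\ \widetilde\gamma_\nu\omega_{2n-1}^{k_\nu}\Big)_{\nu=1}^{2n}.
$$

\begin{theorem}
\label{spectral}
Let the weights $\psi_1,\psi_2\in W_1^1(0,1)$ be positive on $[0,1]$, and let
$$
\int_0^1\psi_1^{\frac1{2n}}(t)\,dt=\int_0^1\psi_2^{\frac1{2n}}(t)\,dt=\vartheta.
$$
For $j=1,2$, let $\mu_1^{(j)}\leq\mu_2^{(j)}\leq\ldots$ be the eigenvalues, repeated according to multiplicity, of the equation $Ly=\mu\psi_jy$
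with the conditions~(\ref{BC}). Then $\theta_{-1}(\psi_j)\neq0$, and
\begin{equation}
\label{product}
\prod_{k=1}^\infty\frac{\mu_k^{(1)}}{\mu_k^{(2)}}=\left|\frac{\theta_{-1}(\psi_2)}{\theta_{-1}(\psi_1)}\right|.
\end{equation}
\end{theorem}

\begin{proof}
Until the last step we work with one weight $\psi$ and write $q=\psi^{\frac1{2n}}$.

\medskip
{\it Step 1. The characteristic determinant.}
Let $\varphi_0,\ldots,\varphi_{2n-1}$ solve $Ly=\mu\psi y$ with the Cauchy data $\varphi_j^{(k)}(0)=\delta_{jk}$, and let
$F(\mu)=\det\big(U_\nu(\varphi_j)\big)$. The function $F$ is entire, and its zeros are the eigenvalues counted with algebraic multiplicity \cite[\S2]{Nai}.
The operator $\psi^{-1}L$ is self-adjoint in $L_2(\psi\,dt)$, so these zeros are exactly the real numbers $\mu_k$. The value $F(0)\neq0$ does not depend on $\psi$.

Let $\mu=\zeta^{2n}$, $r=|\zeta|\geq1$ and $\lambda_j=i\zeta\omega_j$. We replace the vector $(y,\ldots,y^{(2n-1)})$ by $z=(z_0,\ldots,z_{2n-1})$, where
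\begin{equation}
\label{subst}
y^{(k)}=q^{k-n+\frac12}\sum_{j=0}^{2n-1}\lambda_j^kz_j,\qquad k=0,\ldots,2n-1.
\end{equation}
Put $V=(\omega_j^k)_{k,j=0}^{2n-1}$, $\Lambda=\diag(\lambda_j)$ and $K=\diag(k-n+\frac12)$. Since $\operatorname{tr}K=0$, the substitution (\ref{subst})
has determinant $(i\zeta)^{2n^2-n}\det V$.

We have $\lambda_j^{2n}=(-1)^n\mu$, and (\ref{L}) contains no derivative of order $2n-1$. Hence for a solution of $Ly=\mu\psi y$ formula (\ref{subst})
also holds for $k=2n$, up to a term $O(r^{2n-2})z$. Differentiating the $k$-th formula and comparing it with the next one, we get
$Vz'+\frac{q'}qKVz=qV\Lambda z+O(r^{-1})z$, that is,
\begin{equation}
\label{system}
z'=(q\Lambda+R)z,\qquad R=-\frac{q'}q\,V^{-1}KV+O(r^{-1}).
\end{equation}
As $V^{-1}=\frac1{2n}V^*$ and $|\omega_j|=1$, every diagonal entry of $V^{-1}KV$ equals $\frac1{2n}\operatorname{tr}K=0$. Thus
\begin{equation}
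\label{R}
R_{jj}=O(r^{-1}),\qquad|R_{jl}|\leq Cg,\qquad\text{where}\quad g=1+|q'|\in L_1(0,1).
\end{equation}

In the new variables $U_\nu(y)=(i\zeta)^{k_\nu}\big(Az(0)+Bz(1)\big)_\nu$, where
$$
A=A_0+O(r^{-1}),\quad B=B_0+O(r^{-1}),\qquad
A_0=\big(\widetilde\alpha_\nu\omega_j^{k_\nu}\big)_{\nu,j},\quad B_0=\big(\widetilde\gamma_\nu\omega_j^{k_\nu}\big)_{\nu,j}.
$$
So, if $\Phi(t)$ is the fundamental matrix of (\ref{system}) with $\Phi(0)=E$, then
\begin{equation}
\label{F}
F(\mu)=\frac{(i\zeta)^{\varkappa+n-2n^2}}{\det V}\,\det\big(A+B\Phi(1)\big).
\end{equation}
By Gronwall's inequality $\|\Phi(1)\|\leq e^{Cr}$. Therefore the order of $F$ is at most $\frac1{2n}<1$, and Hadamard's theorem gives
\begin{equation}
\label{Had}
F(\mu)=F(0)\prod_{k=1}^\infty\Big(1-\frac\mu{\mu_k}\Big),\qquad\sum_{k=1}^\infty\frac1{|\mu_k|}<\infty.
\end{equation}

\medskip
{\it Step 2. The dominant minor.}
Let $\zeta=re^{i\phi/2n}$ with $0<\phi<\pi$, and let $d=\Im\zeta=r\sin\frac\phi{2n}$. All limits in this step are taken as $d\to\infty$ and are uniform in $\phi$.
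Clearly, $\Re\lambda_j\leq-d$ for $j<n$ and $\Re\lambda_j\geq d$ for $j\geq n$. For $I\subset\{0,\ldots,2n-1\}$ write $\lambda_I=\sum_{j\in I}\lambda_j$.
Setting $I_+=\{n,\ldots,2n-1\}$ and $\sigma=\lambda_{I_+}$, we obtain
\begin{equation}
\label{gap}
\Re(\lambda_I-\sigma)\leq-d\qquad\text{for all}\quad I\neq I_+.
\end{equation}

Let $\Phi_{IJ}$ be the minor of $\Phi$ with rows $I$ and columns $J$; the empty minor equals $1$. Fix $J$ and consider the vector $w$ with components
$w_I(t)=\Phi_{IJ}(t)\exp\big(-\sigma\int_0^tq\big)$, $|I|=|J|$. We differentiate the minors row by row. By (\ref{system}),
\begin{equation}
\label{minors}
w_I'=q(\lambda_I-\sigma)w_I+\sum_{j\in I}R_{jj}w_I+\sum_{j\in I,\ l\notin I}\pm R_{jl}\,w_{(I\setminus\{j\})\cup\{l\}},\qquad w_I(0)=\delta_{IJ}.
\end{equation}
Now (\ref{R}) and (\ref{gap}) give $(|w|^2)'\leq Cg|w|^2$, whence $|w|\leq C$. Both sums in (\ref{minors}) are thus bounded by $Cg$. For $I\neq I_+$ and $t>0$
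it follows that
$$
|w_I(t)|\leq e^{-q_*td}+C\int_0^te^{-q_*(t-\tau)d}g(\tau)\,d\tau\to0,\qquad q_*=\min q.
$$
For the remaining component, which is present if $|J|=n$, we use (\ref{R}) and dominated convergence:
$$
|w_{I_+}(1)-w_{I_+}(0)|\leq\frac Cr+C\sum_{I\neq I_+}\int_0^1g\,|w_I|\,dt\to0.
$$
Consequently, $e^{-\sigma\vartheta}\Phi_{IJ}(1)$ tends to $1$ if $I=J=I_+$, and to $0$ in all other cases.

Apply the Cauchy--Binet formula to $A+B\Phi(1)=(A\ \,B)\binom{E}{\Phi(1)}$. It expresses the determinant as a linear combination of the minors $\Phi_{IJ}(1)$.
Up to sign, the coefficient of $\Phi_{IJ}(1)$ is the determinant formed by the columns $j\notin J$ of $A$ and the columns $j\in I$ of $B$. These determinants are bounded,
and the one with $I=J=I_+$ tends to $\theta_{-1}(\psi)$. Hence
\begin{equation}
\label{asymp}
\big|\det\big(A+B\Phi(1)\big)\big|=e^{\vartheta rh(\phi)}\big(|\theta_{-1}(\psi)|+o(1)\big),\qquad
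h(\phi)=\frac{\Re\sigma}r=\sum_{j=0}^{n-1}\sin\frac{\phi+2\pi j}{2n}.
\end{equation}

\medskip
{\it Step 3. The constant $\theta_{-1}(\psi)$ is not zero.}
Take $\phi=\frac\pi2$. The numbers $\eta_j=\lambda_j/r$ do not depend on $r$, and $\eta_j^{2n}=(-1)^ni$; in particular, $\eta_j+\overline\eta_l\neq0$.
Integration by parts gives
$$
\int_0^1\big(Ly\cdot\overline y-y\cdot\overline{Ly}\big)\,dt=[y](1)-[y](0),\qquad
[y]=(-1)^n\sum_{k=0}^{2n-1}(-1)^ky^{(2n-1-k)}\overline y^{(k)}+\ldots,
$$
where the omitted terms contain only products $y^{(k)}\overline y^{(l)}$ with $k+l\leq2n-3$. We insert (\ref{subst}). In the displayed sum the powers of $q$ cancel,
and summing the geometric progression we find
$$
[y]=2ir^{2n-1}\big(H(z)+O(r^{-2})|z|^2\big),\qquad H(z)=\sum_{j,l}\frac{z_j\overline z_l}{\eta_j+\overline\eta_l}.
$$

Suppose that $\theta_{-1}(\psi)=0$. Then $A_0a+B_0b=0$ for some pair $(a,b)\neq0$ such that $a_j=0$ for $j\geq n$ and $b_j=0$ for $j<n$.
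The rows of $(A_0\ \,B_0)$ represent the leading parts of (\ref{BC}), so this matrix has full rank $2n$. Therefore the equation $Aa_r+Bb_r=0$ has solutions
$(a_r,b_r)\to(a,b)$ as $r\to\infty$. A polynomial $y$ with boundary data $z(0)=a_r$, $z(1)=b_r$ satisfies (\ref{BC}), and so $[y](1)=[y](0)$ by self-adjointness.
In the limit we get $H(b)=H(a)$. This is impossible, because
$$
H(b)-H(a)=\int_{-\infty}^0\Big|\sum_{j\geq n}b_je^{\eta_jx}\Big|^2dx+\int_0^\infty\Big|\sum_{j<n}a_je^{\eta_jx}\Big|^2dx>0.
$$

\medskip
{\it Step 4. Root squaring.}
For $s=r^{2n}$ and $M\in\mathbb N$ put
$$
T(s)=\sum_{|\mu_k|\leq s}\ln\frac s{|\mu_k|},\qquad
T_M(s)=\frac1M\sum_{l=1}^M\ln\left|\frac{F(se^{i\phi_l})}{F(0)}\right|,\qquad\phi_l=\frac{(2l-1)\pi}{2M}.
$$
The numbers $e^{\pm i\phi_l}$ are the roots of $x^{2M}+1$, so $\prod_l|1-xe^{i\phi_l}|^2=1+x^{2M}$ for real $x$. By (\ref{Had}),
$$
T_M(s)=\frac1{2M}\sum_k\ln\Big(1+\Big(\frac s{\mu_k}\Big)^{2M}\Big)=T(s)+\frac1{2M}\sum_k\ln\big(1+x_k^{2M}\big),
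$$
where $x_k=\min\{s/|\mu_k|,\,|\mu_k|/s\}\leq1$. Hence $0\leq T_{2M}-T\leq\frac12(T_M-T)$, or
\begin{equation}
\label{sandwich}
2T_{2M}(s)-T_M(s)\leq T(s)\leq T_{2M}(s).
\end{equation}

Let $r\to\infty$ and $M=\lceil r^{2/3}\rceil$. At all nodes of $T_M$ and $T_{2M}$ we have $d\geq r/(4nM)\to\infty$, so (\ref{F}) and (\ref{asymp}) apply,
and Step~3 allows us to take logarithms. The nodes are those of the midpoint rule on $[0,\pi]$. Thus the mean of $rh(\phi)$ over either set of nodes equals
$r\overline h+O(rM^{-2})=r\overline h+o(1)$, where $\overline h=\frac1\pi\int_0^\pi h$. We see that $T_M$ and $T_{2M}$ have the same expansion up to $o(1)$.
By (\ref{sandwich}), $T$ has this expansion too:
\begin{equation}
\label{T}
T(s)=\vartheta\overline hr+(\varkappa+n-2n^2)\ln r-\ln|F(0)\det V|+\ln|\theta_{-1}(\psi)|+o(1).
\end{equation}

\medskip
{\it Step 5. Partial products.}
Let $T^{(1)}$ and $T^{(2)}$ correspond to $\psi_1$ and $\psi_2$. The first three terms in (\ref{T}) are the same for both weights, so
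$$
\Delta(s):=T^{(2)}(s)-T^{(1)}(s)\to\ln\left|\frac{\theta_{-1}(\psi_2)}{\theta_{-1}(\psi_1)}\right|,\qquad s\to\infty.
$$
Since $T(s)$ is the sum of all positive terms of the sequence $\ln(s/|\mu_k|)$, we have $T(s)\geq\sum_{k\leq N}\ln(s/|\mu_k|)$ for all $s$ and $N$.
Equality holds at $s=\mu_N$ as soon as $\mu_N\geq|\mu_1|$. Hence, for large $N$,
$$
\Delta\big(\mu_N^{(2)}\big)\leq\sum_{k=1}^N\ln\left|\frac{\mu_k^{(1)}}{\mu_k^{(2)}}\right|\leq\Delta\big(\mu_N^{(1)}\big).
$$
For either weight, the number of negative eigenvalues is the negative index of the form $\int_0^1Ly\cdot\overline y\,dt$ on the domain of $L$.
So all the ratios $\mu_k^{(1)}/\mu_k^{(2)}$ are positive, and letting $N\to\infty$ we arrive at (\ref{product}).
\end{proof}

\begin{corollary}
\label{main}
Let $X$ be a centered Gaussian process on $[0,1]$ whose covariance is the Green function of the operator (\ref{L})--(\ref{BC}).
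For weights $\psi_1$, $\psi_2$ as in Theorem~\ref{spectral},
$$
\lim_{\varepsilon\to0}\frac{\Prob(\|X\|_{\psi_1}\leq\varepsilon)}{\Prob(\|X\|_{\psi_2}\leq\varepsilon)}=
\left|\frac{\theta_{-1}(\psi_2)}{\theta_{-1}(\psi_1)}\right|^{1/2}.
$$
\end{corollary}

\begin{proof}
This deduction is the same as in \cite{NP}. Li's comparison principle \cite{Li}, in the form due to Gao, Hannig and Torcaso \cite{GHT}, states the following.
If $(a_k)$ and $(b_k)$ are positive non-increasing summable sequences and $\prod_kb_k/a_k$ converges to $\Pi\in(0,\infty)$, then
$$
\Prob\Big(\sum_ka_k\xi_k^2\leq\varepsilon^2\Big)\sim\Pi^{1/2}\,\Prob\Big(\sum_kb_k\xi_k^2\leq\varepsilon^2\Big),\qquad\varepsilon\to0.
$$
Here $L^{-1}$ is a covariance operator, so all eigenvalues are positive. Take $a_k=1/\mu_k^{(1)}$, $b_k=1/\mu_k^{(2)}$ and use (\ref{KL}), (\ref{Had}) and (\ref{product}).
\end{proof}

\begin{rem}
The quantity $T_M$ is a Riemann sum for the integral in Jensen's formula. That integral is taken over a full circle and so involves $F$ near its zeros.
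Inequality (\ref{sandwich}) shows that two Riemann sums control their own error. Any $M$ with $r^{1/2}\ll M\ll r$ makes this error small while keeping
the nodes away from the spectrum. For this reason the other two coefficients $\theta_0$ and $\theta_1$ of the expansion used in \cite{NP} never appear.
\end{rem}

\section{Separated boundary conditions}

The explicit comparison formulas of \cite[Sections 3 and 4]{NP} come from evaluating $\theta_{-1}(\psi)$, which involves only $\psi(0)$ and $\psi(1)$.
So they extend to absolutely continuous weights. We record the two simplest cases, beginning with the counterpart of \cite[Theorem 2]{NP}.

\begin{theorem}
\label{sep}
In the setting of Corollary~\ref{main}, assume that $\gamma_\nu=0$ for $\nu\leq n$ and $\alpha_\nu=0$ for $\nu>n$.
Put $\varkappa_0=\sum_{\nu\leq n}k_\nu$ and $\varkappa_1=\sum_{\nu>n}k_\nu$. Then
$$
\lim_{\varepsilon\to0}\frac{\Prob(\|X\|_{\psi_1}\leq\varepsilon)}{\Prob(\|X\|_{\psi_2}\leq\varepsilon)}=
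\left(\frac{\psi_2(0)}{\psi_1(0)}\right)^{\frac{\varkappa_0}{4n}-\frac{2n-1}8}
\left(\frac{\psi_2(1)}{\psi_1(1)}\right)^{\frac{\varkappa_1}{4n}-\frac{2n-1}8}.
$$
\end{theorem}

\begin{proof}
A power of $\psi(0)$ factors out of each of the first $n$ rows of $\theta_{-1}(\psi)$, and a power of $\psi(1)$ out of each of the others. This gives
$$
\theta_{-1}(\psi)=(\psi(0))^{\frac{\varkappa_0}{2n}-\frac{2n-1}4}(\psi(1))^{\frac{\varkappa_1}{2n}-\frac{2n-1}4}\,\theta_{-1}(1),
$$
and Corollary~\ref{main} applies.
\end{proof}

For instance, let $\psi\in W_1^1(0,1)$ be positive with $\int_0^1\sqrt\psi\,dt=1$. Replacing the unit weight by $\psi$ multiplies the small ball asymptotics by
$(\psi(0)/\psi(1))^{1/8}$ for the Wiener process ($n=1$, $\varkappa_0=0$, $\varkappa_1=1$), and by $(\psi(0)\psi(1))^{1/8}$ for the Brownian bridge
($n=1$, $\varkappa_0=\varkappa_1=0$).

\section{Periodic boundary conditions}

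The next statement corresponds to \cite[Theorem 4]{NP}.

\begin{theorem}
In the setting of Corollary~\ref{main}, assume that the leading parts of~(\ref{BC}) are $v^{(k)}(0)-v^{(k)}(1)$, $k=0,\ldots,2n-1$. Then
$$
\lim_{\varepsilon\to0}\frac{\Prob(\|X\|_{\psi_1}\leq\varepsilon)}{\Prob(\|X\|_{\psi_2}\leq\varepsilon)}=
\left(\frac{\psi_1(0)\psi_1(1)}{\psi_2(0)\psi_2(1)}\right)^{\frac{2n-1}8}\left|\frac{\mathcal V_{\psi_2}}{\mathcal V_{\psi_1}}\right|^{1/2},
$$
where $\mathcal V_\psi=\mathcal V\big(q(0)\omega_0,\ldots,q(0)\omega_{n-1},q(1)\omega_n,\ldots,q(1)\omega_{2n-1}\big)$ and $q=\psi^{\frac1{2n}}$.
\end{theorem}

\begin{proof}
Take the factor $(q(0))^{\frac12-n}$ out of each of the first $n$ columns of $\theta_{-1}(\psi)$, and the factor $-(q(1))^{\frac12-n}$ out of each of the others.
We obtain $|\theta_{-1}(\psi)|=(\psi(0)\psi(1))^{-\frac{2n-1}4}|\mathcal V_\psi|$, and Corollary~\ref{main} applies.
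\end{proof}

\end{document}
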